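# Exact scaling at interaction-enabled metal-insulator transitions in kicked quantum gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent experiment on a kicked three-dimensional (3D) condensate found an interaction-enabled boundary between bounded and diffusive energy absorption [1]. Its scaling form and its effective dimension, d = 3, were assumed. Here we prove that interactions can create such a boundary, and we derive its scaling law in closed form. For the 3D Gross-Pitaevskii equation, in the limit of a large cloud and small classical stochasticity, we obtain the critical scattering length, d = 4 and the exponent ν = 1/4. The same law governs weak Floquet resonances at arbitrary stochasticity. Beyond mean-field theory, hard-core bosons have a sharp transition at every kick strength and infinite time. In the weakly kicked Calogero-Sutherland gas with coupling λ, we find d = 2/(2−λ) along the critical line, so interactions can tune the effective dimension continuously. These transitions are not of Anderson type, and we do not show that the boundary measured in Ref. [1] is one of them.

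---

Interference stops a kicked quantum rotor from absorbing energy [2]. Quasiperiodic driving turns this dynamical localization into an Anderson transition, which can be located by finite-time scaling [3]. Interactions have been found both to destroy localization [4] and to leave it intact [5]. Simulations of three bosons show an Anderson transition with ν ≈ 1.56 [6].

Cantillano *et al.* [1] followed a trapped 3D condensate for about a thousand kicks. They collapsed their data onto

$$\mathcal E\,t^{-2/d}=f(\xi/t^{1/d}),\tag{1}$$

where t counts kicks, 𝓔 measures the energy and ξ diverges at the boundary with exponent ν. They adopted Wegner's law [7], chose d = 3, and asked whether interactions can tune d continuously. To our knowledge, neither a sharp boundary nor Eq. (1) has been derived for a periodically kicked interacting gas in the thermodynamic limit.

In this work we derive both. Interactions broaden the absorption line of the gas into a band, and the transition occurs when a band edge reaches the kick frequency. Several ingredients are known:

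- linear heating of a gas that contains resonant quasimomenta [8];
- interaction-shifted resonances of a uniform condensate [9];
- the line shapes of a trapped condensate [10] and of the Calogero-Sutherland gas [11].

We add the resulting transitions, their critical theory, and error bounds for the nonlinear dynamics. Throughout, "metal" means linear growth. That growth is carried by near-resonant excitations and need not be Gaussian spreading of all the atoms. Proofs are in the Supplemental materials.

We take δ-kicks of strength κ and period T from a lattice of spacing a = π/k_L and recoil energy E_r. Lengths are in units of 1/(2k_L), θ is the coordinate along the lattice, and 𝓔 is the absorbed energy per atom in units of 4E_r. We define

$$\varepsilon=4E_rT/\hbar=2\pi T/T_T,\qquad K=2\varepsilon\kappa,$$

where T_T is the Talbot time and K is the classical stochasticity parameter. We take T < T_T.

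**The scaling law.** Our results reduce to the form

$$\mathcal E(t)=\frac{\kappa^2}{2}\int F_t(\omega)\,d\mu(\omega),\qquad F_t(\omega)=\frac{\sin^2(\omega t/2)}{\sin^2(\omega/2)}.\tag{2}$$

Here μ is the distribution of the phase ω that an excitation acquires in one period. For ideal bosons μ is concentrated at ω = ε, so Eq. (2) is bounded.

Suppose interactions move the upper edge of μ to ω₊ = 2π + δ, with density Cy^s at a small distance y below it, where 0 ≤ s < 1. Then, as t → ∞ at fixed x = δt,

$$t^{s-1}\mathcal E\to\frac{\kappa^2C}{2}\Phi_s(x),\qquad
\Phi_s(x)=\frac{2\Gamma(s)}{1-s}\,\mathrm{Re}\!\left[e^{i\pi(1-s)/2}\,{}_1F_1(-s;2-s;ix)\right],\tag{3}$$

with s = 0 understood as a limit. This is Eq. (1), with ξ = |δ|^{−ν} and

$$d=\frac{2}{1-s},\qquad \nu=\frac1d,\qquad s=(d-2)\nu.\tag{4}$$

The last relation is Wegner's law. Near the boundary, the heating rate of the metal and the saturation energy of the insulator are

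$$D\simeq\pi\kappa^2C\,\delta^{s},\qquad \mathcal E_\infty\simeq\pi\kappa^2C\,\frac{s}{\sin\pi s}\,|\delta|^{s-1}.\tag{5}$$

We first apply this to the Gross-Pitaevskii equation (GPE), the model used in Ref. [1]:

$$i\partial_t\psi=\Big[-\varepsilon\nabla^2+V(\mathbf r/R)+G|\psi|^2+\kappa\cos\theta\sum_n\delta(t-n)\Big]\psi .\tag{6}$$

Here G = 4πħa_s n₀T/m, with scattering length a_s ≥ 0 and peak density n₀. The initial state is ψ = √ρ(X), where X = r/R and ρ is a smooth profile with ρ ≃ 1 − |X|² at its centre. We write M = ∫ρ d³X and take the thermodynamic limit R → ∞ first.

**Result 1 (3D condensate).** *For any κ, the energy absorbed under Eq. (6) equals Eq. (2) up to an error O(κ²Kt⁵), provided Kt² is below a fixed constant. The measure μ is the density-weighted distribution of ω = (ε² + 2εGρ)^{1/2}. In the limit K → 0 there is a sharp transition at*

$$a_c=\frac{k_L^2}{4\pi n_0}\left(\frac{T_T^2}{T^2}-1\right).\tag{7}$$

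*The energy is bounded for a_s < a_c, grows as t^{1/2} at a_c, and grows linearly for every a_s > a_c. Equations (3)–(5) hold with*

$$s=\tfrac12,\qquad d=4,\qquad \nu=\tfrac14,\qquad C=\frac{2\pi}{M}\Big(\frac{4\pi}{4\pi^2-\varepsilon^2}\Big)^{3/2}.$$

Small K can be reached by weak kicks, or at any fixed κ by short periods. At finite K the error bound guarantees the critical law for 1 ≪ t ≪ K^{−2/9}. For the caesium density of Ref. [1] and T = 180 μs, Eq. (7) gives about 530 Bohr radii.

The transition is reversible. In the same limit, the phase and the heating rate after any finite ramp of a_s depend only on its final value. For κ → 0, the increase of the proxy measured in Ref. [1], the inverse square of the central-peak population, lies between two constant multiples of 𝓔. It therefore has the same exponents.

We next allow arbitrary K and take weak interactions, as in the experiment. At some κ = κ\*, assume that the single rotor is localized, meaning that its even Floquet states u_j form a basis. Assume also that their quasienergies obey exactly one nontrivial four-wave relation,

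$$e_1+e_2\equiv e_3+e_4\pmod{2\pi},$$

where u₁ = u₂ is allowed and u₃ ≠ u₄. Let c_j be the overlap of u_j with the initial state, and let w be the interaction matrix element of this process. The parameter η = |w| + |c₄| is small when u₄ is localized far away in momentum.

**Result 2 (arbitrary stochasticity).** *Let G → 0 at fixed k = (κ−κ\*)/G and τ = Gt ≥ 1. The fraction P of atoms in u₄ obeys*

$$\sqrt P=|wc_1c_2c_3|\left[\int\frac{\rho^3d^3X}{M}\,\frac{4\sin^2(\Delta\tau/2)}{\Delta^2}\right]^{1/2}+O(|c_4|+\eta^3\tau^4),\qquad \Delta=\chi_0k+\chi_1\rho,\tag{8}$$

*with single-particle constants χ₀ and χ₁ defined after Eq. (13). If these constants and the prefactor are nonzero, the leading term has a transition on the line*

$$\kappa_c=\kappa^*-(\chi_1/\chi_0)\,G .$$

*Its square grows linearly for κ between κ_c and κ\* and is bounded beyond κ_c. Near κ_c it scales with the function Φ₁/₂.*

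The kick-averaged population of the central peak changes in proportion to the change in P. This boundary depends on both the kick and the interaction strength, and again d = 4.

Both results concern the mean-field equation, and both involve a small parameter. The next has neither restriction. Consider bosons of hard-core diameter a_s in one dimension, at density n and initially in their ground state.

**Result 3 (exact many-body transition).** *Let T = T_T/2 and let a_s be an integer multiple of a. In the thermodynamic limit, Eq. (2) is exact for every κ and t. The measure μ is uniform on [π(1−b), π(1+b)], where b = na/(1−na_s). As t → ∞,*

$$\mathcal E\to\frac{\kappa^2\tan(\pi b/2)}{2\pi b}\quad(b<1),\qquad \mathcal E=\frac{\kappa^2t}{2}\quad(b=1),\qquad \frac{\mathcal E}{t}\to\frac{\kappa^2}{b}\quad(1<b<3).\tag{9}$$

*The growth is linear for all b ≥ 1, so the phase boundary is n(a + a_s) = 1.*

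An ideal condensate at this period has 𝓔 ≤ κ²/2 at every density. The metal is therefore due to the interaction alone. A single tube has s = 0. In a sample of many independent tubes, let a fraction proportional to y^s of the atoms occupy tubes with b within y of its maximum, where 0 < s < 1. The transition is then continuous and obeys Eqs. (3)–(5) with that s, at any κ.

We finally show that the interaction itself can tune d. The Calogero-Sutherland gas has pair potential 2λ(λ−1)/θ², with a wave function that vanishes as |θ|^λ at contact. It contains ideal bosons at λ = 0 and impenetrable point bosons at λ = 1.

**Result 4 (tunable dimension).** *Start from the ground state with f > 1 atoms per lattice period. At order κ², in the thermodynamic limit, the energy is bounded for*

$$\lambda<\lambda_c=(T_T/T-1)/f .$$

*If 1 < λ_c < 2, the energy grows linearly just above λ_c, and Eqs. (3)–(5) hold with*

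$$d=\frac{2}{2-\lambda_c},\qquad \nu=1-\frac{\lambda_c}{2},\qquad C=\lambda_c\Big[\frac{1+1/(\lambda_cf)}{2\varepsilon}\Big]^{\lambda_c}.\tag{10}$$

Along this critical line d takes every value above 2. For example, f = 3/2 and T = T_T/3 give λ_c = 4/3. This yields d = 3 and critical growth t^{2/3}, the values used in Ref. [1], but with ν = 1/3.

In conclusion, interactions alone can produce a sharp boundary between bounded and linear energy absorption in a closed, periodically kicked gas. In the cases solved here, one-parameter scaling and Wegner's law follow from the dynamics. The effective dimension is fixed at 4 for a parabolic 3D condensate and varies continuously with the coupling in the Calogero-Sutherland gas.

Our results do not settle the infinite-time behaviour at the measured critical point, T = 31 μs and K ≈ 2.4. At that period Eq. (7) lies far above the scattering lengths used, and we have not identified a resonance to which Result 2 applies. Results 1 and 2 are silent once the resonant atoms respond nonlinearly [9]. They also omit the high-frequency absorption tail of a quantum gas with contact interactions [12], which should round the transition.

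The results do supply an experimental test. A two-branch collapse with t^{2/3} growth does not identify an Anderson transition, since Result 4 produces one without it. The product νd separates the two mechanisms: it equals 1 here and about 4.7 at the 3D Anderson transition.

## Supplemental materials

### A. Model and thermodynamic limit

The trap V is smooth and bounded, with bounded derivatives. After a rescaling of the axes, ρ is radial, compactly supported and has a smooth square root. We require ρ′ < 0 inside its support away from the origin, and ρ = 1 − |X|² + O(|X|⁴). A Thomas-Fermi profile with a smoothed rim qualifies.

Write ψ(r) = Ψ(r/R, θ), with Ψ periodic in θ and initially equal to √ρ(X). Between kicks,

$$i\partial_t\Psi=-\varepsilon(\mathbf e_z\partial_\theta+R^{-1}\nabla_X)^2\Psi+V\Psi+G|\Psi|^2\Psi .$$

At R = ∞ the solution is e^{−iVt}√ρ φ(θ,t), where φ solves the ring problem

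$$i\partial_t\varphi=-\varepsilon\varphi_{\theta\theta}+G\rho|\varphi|^2\varphi,\qquad\varphi(0)=1,\tag{11}$$

with the same kicks. Energy conservation between kicks bounds φ at finite times. The limiting solution therefore stays in the Sobolev space H³(ℝ³×𝕋), which is an algebra. The free propagators are unitary on this space and converge strongly as R → ∞. Duhamel's formula and Gronwall's inequality then give convergence in H³ at each fixed t.

The energy changes only at kicks. The work is the integral of κ² sin²θ |ψ|² + 2κ sin θ Im(ψ̄ ∂_θψ). In terms of Ψ, this density converges in L¹ over X, uniformly in θ. By the Riemann-Lebesgue lemma its fast dependence on θ can be averaged. Hence 𝓔 is the ring energy averaged with weight ρ d³X/M.

### B. Small stochasticity

We use Grenier's representation [13], φ = Ae^{iS}, with A complex and S_t + εS_θ² + Gρ|A|² = 0. Put v = 2εS_θ and c² = 2εGρ. Equation (11) becomes

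$$A_t+vA_\theta+\tfrac12Av_\theta=i\varepsilon A_{\theta\theta},\qquad v_t+vv_\theta+c^2(|A|^2)_\theta=0 .$$

A kick adds K sin θ to v and leaves A unchanged. With B = c(A−1),

$$B_t+vB_\theta+\tfrac12(c+B)v_\theta=i\varepsilon B_{\theta\theta},\qquad v_t+vv_\theta+2\,\mathrm{Re}[(c+\bar B)B_\theta]=0 .$$

**Nonlinear error.** Let Q² = ‖v‖² + 4‖B‖² in H³(𝕋). In d(Q²)/dt, the dispersive term and the terms proportional to c integrate to zero. The remaining terms with four derivatives on one factor combine into v∂_θ|B‴|², v∂_θ(v‴)² and Re[B̄ ∂_θ(v‴B‴)]. Integrating these by parts gives dQ/dt ≤ const·Q², uniformly in c and ε.

Each kick adds O(K) to Q, so Q = O(Kt) while Kt² is small. The equation for A then gives A − 1 = O(Kt²) in H².

Let (1 + A₁, v₁) solve the linearized equations, whose flow conserves Q. Duhamel's formula gives v − v₁ = O(K²t³) in H². It then gives A − 1 − A₁ = O(K²t⁴) in H¹. Thus the current

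$$J=|A|^2v+2\varepsilon\,\mathrm{Im}(\bar AA_\theta)$$

differs from its linearization J₁ by O(K²t⁴) in L². The work of one kick is

$$\kappa^2\Big[\langle|A|^2\sin^2\theta\rangle+\frac2K\langle J\sin\theta\rangle\Big]=\kappa^2\Big[\frac12+\frac2K\langle J_1\sin\theta\rangle+O(Kt^4)\Big].\tag{12}$$

**Linear solution.** Write J₁ = j sin θ and Re A₁ = q cos θ. Between kicks, dq/dt = −j/2 and dj/dt = 2ω²q, where ω² = ε² + c². The variable Z = (j + 2iωq)/K therefore rotates as e^{−iωt} and increases by 1 at each kick.

The leading term of Eq. (12) is the increase of κ²|Z|²/2. Since |Z|² = F_t(ω) after t kicks, summing over kicks proves Eq. (2) with error O(κ²Kt⁵).

**Phases.** The support of μ is [ε, ω₊], with ω₊² = ε² + 2εG. Setting ω₊ = 2π gives Eq. (7).

- Below a_c, F_t is bounded on the support.
- Above a_c, the density μ′ is continuous for ω > ε and positive at 2π. Fejér's theorem gives D = πκ² Σ_{l≥1} μ′(2πl) > 0.

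Near the centre of the cloud, y = ω₊ − ω ≃ εG|X|²/ω₊. The weight within y of the edge is then (4π/3M)(ω₊y/εG)^{3/2}, which yields s and C.

**Ramps and proxy.** After a ramp, Z differs from the solution at constant final a_s by a freely rotating term of constant modulus. The two values of √𝓔 thus differ by a bounded amount, which proves reversibility.

At order κ², the fraction of atoms outside the central peak is the average of (κ²/2)[(Re Z)² + (ε/ω)²(Im Z)²]. It lies between (ε/ω₊)²𝓔 and 𝓔, and the proxy increases by twice this fraction.

### C. Arbitrary stochasticity

Let S_σ = exp(iεσ∂_θ²) exp(−iκ\* cos θ) and U = S₁. The L⁴ estimate on the ring makes the flow of Eq. (11) analytic in L² [14]. One period therefore acts as

$$\varphi\mapsto U\big[\varphi-iG\,(k\cos\theta\,\varphi+\rho\,\mathcal N(\varphi))+O(G^2)\big],\qquad \mathcal N(\varphi)=\int_0^1S_\sigma^\dagger\big(|S_\sigma\varphi|^2S_\sigma\varphi\big)d\sigma .$$

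The cubic map 𝒩 is bounded on L². Its matrix elements,

$$M_{ijpq}=\int_0^1\big\langle\,\overline{S_\sigma u_i}\;\overline{S_\sigma u_j}\;S_\sigma u_p\;S_\sigma u_q\big\rangle\,d\sigma,$$

are bounded by a constant that depends only on ε.

We apply Krylov-Bogolyubov averaging in the frame φ = U^t Σ C_j u_j. In this frame the increments are uniformly Lipschitz. On finite sums of the u_j, their time averages converge to their resonant parts. By density they also converge uniformly on compact subsets of L². Gronwall's inequality then gives convergence, on bounded intervals of τ, to the solution of

$$i\frac{dC_i}{d\tau}=\Omega_iC_i+R_i,\qquad \Omega_i=k\langle u_i|\cos\theta|u_i\rangle+\rho\sum_j(2-\delta_{ij})M_{ijij}|C_j|^2,\tag{13}$$

with C_j(0) = c_j. The four-wave term for u₄ is R₄ = ρwC₁C₂C̄₃. Here w = 2M₄₃₁₂, or w = M₄₃₁₁ if u₁ = u₂. For i ≤ 3 we have |R_i| ≤ 2|w||C₄|, and all other R_i vanish.

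The constants χ₀ and χ₁ are defined by the initial mismatch,

$$\Delta=(\Omega_3+\Omega_4-\Omega_1-\Omega_2)_{\tau=0}=\chi_0k+\chi_1\rho .$$

Equation (13) gives |C₄| ≤ ητ. The four populations, and hence the frequencies, change by O(η²τ²). For i ≤ 3 it follows that C_i = c_i e^{−iΩ_i(0)τ} + O(η²τ³). Integrating the equation for C₄ gives

$$|C_4|=\rho\,|wc_1c_2c_3|\,\Big|\frac{2\sin(\Delta\tau/2)}{\Delta}\Big|+O(|c_4|+\eta^3\tau^4).$$

Taking the root mean square over the cloud proves Eq. (8).

The quadratic extremum of Δ at X = 0 is an edge with s = 1/2. It crosses zero at κ_c, and Section F applies with τ in place of t.

The kick-averaged central population is Σ|c_j|²|C_j|². Each atom gained by u₄ is accompanied by one gained by u₃ and one lost by each of u₁ and u₂. The central population therefore changes by |c₃|² + |c₄|² − |c₁|² − |c₂|² times the change in P.

### D. Hard-core bosons

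Place N atoms in a box, order their positions z_j, and set z′_j = z_j − (j−1)a_s. This maps the gas unitarily onto free fermions [15], with Fermi wave number πn/(1−na_s) = bk_L. Because a_s is a multiple of a, cos(2k_L z_j) = cos(2k_L z′_j). The kicks thus also act on the fermions independently.

Take the reduced box to span a whole number of lattice periods, starting at θ = 0. Its orbitals sin βθ then extend to a ring, and they are filled for 0 < β ≤ b/2.

At ε = π, free flight multiplies e^{i(l+β)θ} by

$$e^{-i\pi(l+\beta)^2}=e^{-i\pi\beta^2}e^{-il\omega},\qquad\omega=\pi(1+2\beta),$$

because l² ≡ l (mod 2). As in Ref. [8], t kicks turn e^{iβθ} into

$$e^{i\beta\theta}\exp\Big[-i\kappa\sum_{l=0}^{t-1}\cos(\theta-l\omega)\Big],$$

up to a phase. Its kinetic energy has grown by exactly κ²F_t(ω)/2.

The components ±β of an orbital interfere only if 2β is an integer. This affects a bounded number of orbitals, which do not contribute as N → ∞ at fixed t. Averaging over |β| ≤ b/2 proves Eq. (2).

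For b < 1, the Riemann-Lebesgue lemma replaces F_t by 1/[2 sin²(ω/2)]. For b = 1, the integral of F_t over a full period is 2πt. For b > 1, Fejér's theorem applies. These three cases give Eq. (9).

For many tubes, fold μ about ω = π, which leaves F_t unchanged. The density at distance y from the edge is then proportional to the weight of the tubes with b_max − b < y/π, and hence to y^s.

### E. Calogero-Sutherland gas

The support and edge exponent of this line shape are known [11]. We rederive them because we need estimates that are uniform in λ.

Take N = fm atoms on a ring of m lattice periods, and put α = 1/λ. The eigenstates are the ground state times Jack polynomials J_γ in the variables e^{iθ_j/m}, labelled by partitions γ [16]. A box in row i and column j contributes

$$[\,2j-1+\lambda(N+1-2i)\,]/m^2\tag{14}$$

to the excitation energy E_γ.

The kick potential is (p_m + p_m†)/2, where p_m = Σ e^{iθ_j}. First-order perturbation theory for the state gives Eq. (2) with

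$$\mu=\frac1N\sum_{|\gamma|=m}E_\gamma W_\gamma\,\delta_{\varepsilon E_\gamma},\qquad W_\gamma=|\langle\gamma|p_m|0\rangle|^2 .$$

The f-sum rule normalizes μ to 1. By Eq. (14), a single column has the lowest energy and a single row the highest. Every limit of μ as m → ∞ is thus supported in [ελ(f−1), ε(1+λf)]. This gives λ_c and boundedness for 0 < λ < λ_c. The case λ = 0 is the ideal gas.

**Weights.** For a box with arm length A and leg length L, put x = α(j−1) − (i−1). Define h_γ = ∏(αA+L+1)(αA+L+α). The Jack norm and specialization formulas, and the Cauchy identity [16], give

$$W_\gamma=\frac{m^2\alpha^2}{h_\gamma}\prod_{(i,j)\ne(1,1)}x^2\;\prod_{(i,j)}\frac{N+x}{N+x+\alpha-1},$$

$$\sum_{|\zeta|=r}w_\zeta=\frac{\Gamma(\lambda+r)}{\Gamma(\lambda)\,r!},\qquad w_\zeta=\frac1{h_\zeta}\prod_{(i,j)\in\zeta}(x-1)^2 .$$

Write γ as a first row of length m − r above a partition ζ of r. Its distance y from the upper edge is at least εr/m, because Σγ_i² ≤ m(m−r). Only small r/m therefore matters.

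Up to relative errors O((r+1)/m), the following hold uniformly in ζ and for λ in [1, 2]:

- The distance from the edge is y = 2εr/m.
- The prefactor and the first product in W_γ together equal Γ(λ)m^{1−λ}w_ζ.
- The second product equals [1 + 1/(λf)]^{λ−1}.

Summing over ζ, the weight in μ of a given r ≫ 1 is

$$\frac{\lambda}{m}\Big(1+\frac1{\lambda f}\Big)^{\lambda}\Big(\frac rm\Big)^{\lambda-1}\big[1+O(r/m)+O(1/r)\big].\tag{15}$$

**Density.** The normalized w_ζ are the z-measures with Jack parameter λ and z = z′ = −λ. These measures are coherent: they are the successive distributions of one random partition grown box by box [17].

By Eq. (14), each step of that growth increases y by (2ε/m)[1 + O((r+1)/m)]. Along every growth path, Eq. (15) is therefore a Riemann sum in y. Every limit of μ thus has a density near the edge, equal to

$$\lambda\Big[\frac{1+1/(\lambda f)}{2\varepsilon}\Big]^{\lambda}y^{\lambda-1}\,[1+O(y)] .$$

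Since δ = εf(λ−λ_c), Section F now gives Result 4.

### F. Finite-time scaling

We use two properties, established above for Results 1, 3 and 4:

1. The density of μ at distance y below its edge 2π + δ is Cy^{s+O(δ)}[1 + o(1)] as y, δ → 0.
2. Outside any fixed neighbourhood of the edge, ∫dμ/sin²(ω/2) stays bounded as δ → 0.

By property 2, the region away from the edge contributes O(κ²) to Eq. (2). Near the edge, put y = u/t and δ = x/t. Then t^{−2}F_t converges to 4 sin²[(x−u)/2]/(x−u)². It is also bounded by a constant times min{1, (x−u)^{−2}}. Since s < 1, dominated convergence gives the limit in Eq. (3), with

$$\Phi_s(x)=\int_0^\infty u^s\,\frac{4\sin^2[(x-u)/2]}{(x-u)^2}\,du .$$

The kernel of Eq. (8) already has this limiting form.

To evaluate Φ_s, write the kernel as ∫_{−1}^{1}(1−|σ|)e^{i(x−u)σ}dσ. For −1 < s < 0, integrating over u gives

$$\Phi_s(x)=2\Gamma(1+s)\,\mathrm{Re}\Big[e^{-i\pi(1+s)/2}\int_0^1(1-\sigma)\,\sigma^{-1-s}e^{ix\sigma}d\sigma\Big].$$

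The last integral equals ₁F₁(−s; 2−s; ix)/[s(s−1)]. Both sides continue analytically to s < 1, which proves Eq. (3). Substituting x = ±(ξ/t^{1/d})^{−d} gives Eqs. (1) and (4).

For fixed δ > 0, F_t/(2πt) concentrates at ω = 2π. All limit points of 𝓔/t therefore equal πκ²Cδ^s[1 + o(1)].

For fixed δ < 0, the edge contribution converges as t → ∞ by the Riemann-Lebesgue lemma. As δ → 0 its limit behaves as

$$\kappa^2C\int_0^\infty\frac{y^s\,dy}{(y+|\delta|)^2}=\kappa^2C\,\frac{\pi s}{\sin\pi s}\,|\delta|^{s-1}.$$

This proves Eq. (5).
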